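\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,enumerate}

\def \C{{\mathbb C}}
\def \R{{\mathbb R}}
\def \Z{{\mathbb Z}}
\def \e{\emph}
\def \ga{\gamma}
\def \Ga{\Gamma}
\def \la{\lambda}
\def \om{\omega}
\def \ph{\varphi}
\def \CF{{\mathcal F}}
\def \CI{{\mathcal I}}
\def \CK{{\mathcal K}}
\def \CS{{\mathcal S}}
\def \g{{\mathfrak g}}
\def \n{{\mathfrak n}}
\def \H{\operatorname{H}}
\def \Hom{\operatorname{Hom}}
\def \tr{\operatorname{tr}}
\def \prf{{\bf Proof: }}
\def \qed{\hfill $\square$\medskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\pagestyle{myheadings} \markright{LIOUVILLE THEOREM ON NILPOTENT COVERINGS}

\title{Higher order invariants and the Liouville theorem\\ on nilpotent coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
Lift an elliptic, possibly overdetermined, operator from a compact manifold to a covering with virtually nilpotent deck group.
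We show that if the bounded solutions form a finite-dimensional space, then so do the solutions of any given polynomial growth.
All of them are then sums of twisted higher order invariants, so they can be written in terms of iterated integrals.
We give a spectral criterion for this to happen and formulae for the dimensions.
This extends the Liouville theorem of Kuchment and Pinchover from abelian to nilpotent coverings.
It follows that the holomorphic functions of polynomial growth on a nilpotent covering of any compact complex manifold form a finitely generated polynomial ring.

\tableofcontents

\newpage
\section*{Introduction}

A higher order invariant is a function on a covering space which is killed by a power of the augmentation ideal of the deck group.
Such functions arise in the theory of automorphic forms \cite{Dei,DS}, and Deitmar and Horozov \cite{DH} have expressed the smooth ones through iterated integrals.
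The invariants one meets in practice also solve a differential equation, and over a compact base they grow polynomially.
One would like to know when the converse holds, that is, when a growth condition forces a solution to be a higher order invariant.

For the Laplacian on $\R^n$ this is Liouville's theorem.
It was extended to periodic equations in divergence form in \cite{AL,MS}.
Kuchment and Pinchover \cite{KP1,KP2} then treated all elliptic operators on abelian coverings.
They showed that the Liouville property amounts to the finiteness of the real Fermi surface, and they gave dimension formulae.
Their proof rests on the Floquet transform, and the case of nilpotent coverings was left open, see also the survey \cite{Ku}.
A nilpotent group which is not virtually abelian is not of type I, so it has no comparable transform; see \cite{Ka} for a recent substitute.
The results known to us in the nilpotent case concern harmonic functions for symmetric or centered operators \cite{Al,CM,Kl,MPTY}, holomorphic functions on coverings of K\"ahler manifolds, which are harmonic, and bounded functions \cite{Li,LS}.
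For holomorphic functions on abelian coverings see \cite{Br,KP2}.

The present paper settles the nilpotent case for systems of any order, with no assumption of symmetry or positivity.
The spaces of solutions of polynomial growth are finite-dimensional if and only if the Fermi set is finite and consists of finite-dimensional representations.
In that case they are spanned by twisted higher order invariants.
The proof avoids decomposing the regular representation.
It shows that every module of solutions is detected by one irreducible unitary representation, and then climbs a central series, one generator at a time.

In Section 1 we set up the spaces of solutions and compare growth with order.
In Section 2 we define the Fermi set and prove the detection theorem.
Section 3 contains the main result, Theorem \ref{main}, and the description of the solutions by iterated integrals.
In Section 4 we compute dimensions.
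In the last section we apply the theory to diffusions with drift, to harmonic forms and to holomorphic functions.

\section{Generalities on periodic operators}

Let $X$ be a compact connected Riemannian manifold without boundary.
Let $Y\to X$ be a connected normal covering whose deck group $\Ga$ is virtually nilpotent.
Let $E$ and $F$ be hermitian vector bundles on $X$, and let $P$ be a differential operator from $E$ to $F$ with smooth coefficients and injective principal symbol.
If the symbol is bijective, $P$ is called \e{elliptic}.
We lift these data to $Y$.

A \e{solution} is a smooth section $u$ of $E$ over $Y$ with $Pu=0$.
The group acts on sections by $(\ga u)(y)=u(\ga^{-1}y)$.
Fix $y_0\in Y$.
For real $k\ge 0$ let $V_k$ be the space of solutions with
$$
|u(y)|=O\big((1+d(y,y_0))^k\big),
$$
and let $V$ be the union of all $V_k$.
These spaces do not change if $\Ga$ is replaced by a subgroup of finite index and $X$ by the corresponding finite covering.

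Fix a word length $|\ga|$ on $\Ga$ and a relatively compact measurable fundamental domain $D\subset Y$.
Write $\|u\|_D$ for the $L^2$-norm over $D$.
As $P^*P$ is elliptic, the interior estimates give, for each compact $C\subset Y$ and each $m$, a constant $c$ and a finite set $S\subset\Ga$ such that all solutions satisfy
\begin{equation}\label{est}
\|u\|_{C^m(C)}^2\le c\sum_{\sigma\in S}\|\sigma u\|_D^2.
\end{equation}
Hence $V_k$ consists of the solutions for which
$$
\|u\|_k=\sup_{\ga\in\Ga}\ (1+|\ga|)^{-k}\|\ga u\|_D
$$
is finite.
It is a Banach space, and $\|\ga u\|_k\le(1+|\ga|)^k\|u\|_k$.
So the \e{Schwartz algebra}
$$
\CS=\Big\{\sum_\ga a_\ga\ga\ :\ \sum_\ga|a_\ga|(1+|\ga|)^k<\infty\ \text{ for all }k\Big\}
$$
acts on every $V_k$ by bounded operators.

For a unitary character $\xi$ of $\Ga$ let $J_\xi\subset\C\Ga$ be the ideal spanned by the elements $\ga-\xi(\ga)$.
Thus $J=J_1$ is the augmentation ideal.
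A section $u$ with $J_\xi^{s+1}u=0$ is a \e{$\xi$-invariant of order at most $s+1$}.
We write $V_s(\xi)$ for the space of solutions with this property.
Multiplying the action of $\Ga$ on $E$ and $F$ by $\xi^{-1}$ reduces any statement on $\xi$-invariants to the case $\xi=1$.

\begin{lemma}\label{growth}
Let $u$ be a solution with $J_\xi^{s+1}u=0$ and $J_\xi^su\ne0$.
Then $u$ lies in $V_k$ if and only if $k\ge s$.
\end{lemma}

\prf
We assume $\xi=1$.
For a generator $\sigma$ one has $\ga\sigma u-\ga u=\ga(\sigma-1)u$, and $(\sigma-1)u$ has smaller order than $u$.
Induction on $s$ gives $\|\ga u\|_D=O((1+|\ga|)^s)$.

Conversely, choose $\ga_1,\dots,\ga_s$ with $v=(\ga_1-1)\cdots(\ga_s-1)u\ne0$.
As $v$ is invariant, $\|v\|_D\neq 0$.
Since $\ga^n-1\equiv n(\ga-1)$ modulo $J^2$, we have
$$
(\ga_1^n-1)\cdots(\ga_s^n-1)u=n^sv.
$$
The left hand side is a signed sum of $2^s$ translates of $u$ by elements of length $O(n)$.
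So $u\in V_k$ implies $k\ge s$.
\qed

If $\Ga$ is torsion-free nilpotent, we fix a series of normal subgroups
\begin{equation}\label{series}
1=\Ga_0\subset\Ga_1\subset\dots\subset\Ga_h=\Ga
\end{equation}
such that $\Ga_{j+1}/\Ga_j$ is infinite cyclic and central in $\Ga/\Ga_j$.
Let $z_{j+1}\in\Ga_{j+1}$ represent a generator.
The number $h$ is the \e{Hirsch length}.
The following vanishing result is well known.

\begin{lemma}\label{van}
Let $\Ga$ be torsion-free nilpotent and let $M$ be a $\C\Ga$-module.
Assume that, for some $j$, the group $\Ga_j$ acts trivially and $z_{j+1}$ acts by a scalar $\la\ne1$.
Then $\H^q(\Ga,M)=0$ for all $q$.
\end{lemma}

\prf
The Wang sequences of the inclusions $\Ga_i\subset\Ga_{i+1}$ show inductively that $\Ga$ acts unipotently on the finite-dimensional spaces $\H^q(\Ga_j,\C)$.
So $z_{j+1}-1$ is invertible on $\H^q(\Ga_j,M)=\H^q(\Ga_j,\C)\otimes M$.
The next Wang sequence gives $\H^*(\Ga_{j+1},M)=0$, and the Hochschild--Serre spectral sequence gives the claim.
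\qed

\section{The Fermi set}

The \e{Fermi set} $\CF$ of $P$ is the set of classes of irreducible unitary representations $(\pi,H)$ of $\Ga$ for which there is a non-zero continuous $\Ga$-map $T:H\to V_0$.
To give such a map is to give a non-zero smooth section $\Phi$ of $E\otimes H^*$ over $Y$ with
$$
P\Phi=0,\qquad \Phi(\ga y)=\Phi(y)\circ\pi(\ga)^{-1}.
$$
The correspondence is $\Phi(y)v=(Tv)(y)$.
So $\pi$ lies in $\CF$ if and only if $P$, twisted by the flat bundle on $X$ with fibre $H^*$, has a kernel.
For abelian $\Ga$ this is the real Fermi surface of \cite{KP2}.

The next theorem is the key to the paper.
The use of slowly varying weights in its proof goes back to Shnol's theorem, see \cite{Sh}.
The passage to an irreducible representation is the classical argument of Gelfand and Raikov.

\begin{theorem}\label{detect}
Let $W\subset V$ be a non-zero $\Ga$-stable subspace and let $\CI\subset\CS$ be its annihilator.
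Then there is $\pi\in\CF$ with $\pi(\CI)=0$.
\end{theorem}

\prf
By a \e{kernel} we mean a smooth positive semi-definite kernel $K(x,y)\in\Hom(E_y,E_x)$ on $Y\times Y$ which is a solution in the variable $x$.
Let $H_K$ be its reproducing kernel Hilbert space.
The sections $K(\cdot,y)e$ span a dense subspace of $H_K$, and
\begin{equation}\label{rk}
|v(x)|^2\le\|v\|^2\tr K(x,x),\qquad v\in H_K.
\end{equation}
So $H_K$ consists of solutions.
For an orthonormal basis $(v_i)$ one has $K=\sum_iv_i\otimes v_i^*$.
Put $(\sigma K)(x,y)=K(\sigma^{-1}x,\sigma^{-1}y)$ and
$$
m(K)=\int_D\tr K(x,x)\,dx=\sum_i\|v_i\|_D^2.
$$

Choose $0\ne u\in W$.
As $\Ga$ has polynomial growth, there is $b>0$ with $\sum_\ga(1+|\ga|)^{-b}\|\ga u\|_D^2<\infty$.
Let $\CK_b$ be the set of kernels with
$$
m(\sigma K)\le(1+|\sigma|)^b\quad\text{for all }\sigma\in\Ga.
$$
Apply (\ref{est}) to each $v_i$ and its translates, sum over $i$, and use the Cauchy--Schwarz inequality.
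This shows two things.
First, $\CK_b$ is bounded in the $C^\infty$-topology.
As it is closed, it is compact.
Second, for fixed $x,y$ one has
\begin{equation}\label{dom}
|K(\ga x,y)|\le c\,(1+|\ga|)^{b/2}
\end{equation}
with $c$ independent of $K\in\CK_b$.
For $a\in\CS$ let $a_xK$ denote the action of $a$ on the first variable.
By (\ref{dom}) and dominated convergence, the condition $a_xK=0$ is closed on $\CK_b$.
So the set
$$
\CK=\{K\ :\ m(K)=1,\quad \sigma K=K\ \ \forall_{\sigma\in\Ga},\quad a_xK=0\ \ \forall_{a\in\CI}\}
$$
is a compact convex subset of $\CK_b$.

We show that $\CK$ is not empty.
For $R\ge1$ let $w_R(\ga)=(1+|\ga|/R)^{-b}$ and
$$
K_R=c_R\sum_{\ga\in\Ga}w_R(\ga)\,(\ga u)\otimes(\ga u)^*,
$$
where $c_R>0$ is chosen so that $m(K_R)=1$.
From $w_R(\ga)\le(1+|\sigma|/R)^b\,w_R(\sigma\ga)$ we get
\begin{equation}\label{almost}
\sigma K_R\le(1+|\sigma|/R)^b\,K_R
\end{equation}
in the order of positive kernels.
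In particular $K_R\in\CK_b$.
Every $a\in\CI$ kills all $\ga u$, so $a_xK_R=0$.
Let $K$ be a limit point of $K_R$ as $R\to\infty$.
By (\ref{almost}) we have $\sigma K\le K$ for every $\sigma$.
Using this for $\sigma^{-1}$ as well, we get $\sigma K=K$.
Thus $K\in\CK$.

By the Krein--Milman theorem, $\CK$ has an extreme point, which we again call $K$.
Translation defines a unitary representation $\pi$ on $H_K\ne 0$.
By (\ref{rk}), the inclusion is a continuous $\Ga$-map $H_K\to V_0$.
The elements of $\CI$ kill the sections $K(\cdot,y)e$, so $\pi(\CI)=0$.

Finally, suppose that $H_K=H_1\oplus H_2$ with non-zero closed invariant subspaces.
Their reproducing kernels $K_1,K_2$ are positive multiples of elements of $\CK$, and $K=K_1+K_2$.
As $K$ is extreme, $K_1$ is a multiple of $K$.
Then $H_1=H_K$, a contradiction.
So $\pi$ is irreducible and lies in $\CF$.
\qed

We call $\Ga$ \e{adapted} to $P$ if it is torsion-free nilpotent and $\CF$ is a finite set of characters.

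\begin{lemma}\label{adapt}
If $\CF$ is finite and consists of finite-dimensional representations, then $\Ga$ has a normal subgroup of finite index which is adapted to $P$.
\end{lemma}

\prf
Start with a torsion-free nilpotent subgroup of finite index.
The closure of its image under $\bigoplus_{\pi\in\CF}\pi$ is a compact nilpotent Lie group, whose unit component is a torus.
So there is a torsion-free nilpotent normal subgroup $\Ga'$ of finite index on which every $\pi\in\CF$ is a sum of characters.

Let $H'$ be in the Fermi set for $\Ga'$.
A non-zero $\Ga'$-map $H'\to V_0$ extends to a $\Ga$-map $T$ on the representation induced to $\Ga$.
The latter has finite length over $\Ga'$, so it is a finite sum of irreducible representations $H_i$ of $\Ga$.
Since $T|_{H'}\ne0$, there is an $i$ such that both $T|_{H_i}$ and the projection $H'\to H_i$ are non-zero.
Then $H_i\in\CF$, and $H'$ is one of the finitely many characters of $\Ga'$ which occur in the members of $\CF$.
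\qed

\section{The Liouville theorem}

\begin{theorem}\label{main}
Let $\Ga$ be virtually nilpotent and let $P$ have injective symbol.
The following are equivalent.
\begin{enumerate}[\rm (a)]
\item The space $V_0$ of bounded solutions is finite-dimensional.
\item The space $V_k$ is finite-dimensional for every $k\ge0$.
\item The Fermi set is finite and consists of finite-dimensional representations.
\end{enumerate}
\end{theorem}

For abelian $\Ga$ this is the theorem of \cite{KP2}.
The smooth functional calculus used below is a standard tool of spectral synthesis on groups of polynomial growth, compare \cite{Lu}.

\medskip
\prf
Clearly (b) implies (a).
Every $\pi\in\CF$ embeds into $V_0$, so (a) implies (c).

Assume (c).
By Lemma \ref{adapt} we may take $\Ga$ to be adapted.
If $\CF$ is empty, then $V=0$ by Theorem \ref{detect}.
Otherwise fix $k$, and for $\xi\in\CF$ and $0\le j\le h$ put
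$$
W_j(\xi)=\{u\in V_k\ :\ \ga u=\xi(\ga)u\ \text{ for all }\ga\in\Ga_j\},
$$
with $\Ga_j$ as in (\ref{series}).
This is a closed $\Ga$-stable subspace, and $W_0(\xi)=V_k$.
We prove the following by descending induction on $j$:
$$
(*)\qquad \begin{array}{l}\text{$W_j(\xi)$ is finite-dimensional, and its}\\ \text{composition factors lie in $\CF$.}\end{array}
$$
On $W_h(\xi)$ the norm is $\|u\|_D$, and the unit ball is compact by (\ref{est}).
This gives $(*)$ for $j=h$.

Let $j<h$ and write $W=W_j(\xi)$ and $z=z_{j+1}$.
The commutator of $z$ with any element of $\Ga$ lies in $\Ga_j$ and is killed by $\xi$.
Hence $z$ commutes with $\Ga$ on $W$.
For a smooth function $\ph$ on the unit circle, with Fourier coefficients $\hat\ph(n)$, put
$$
\ph(z)=\sum_{n\in\Z}\hat\ph(n)z^n.
$$
This defines an algebra homomorphism $C^\infty(S^1)\to\CS$.
Fix an integer $M>k+1$.
As $z^n$ has norm $O((1+|n|)^k)$ on $V_k$, the operator norm of $\ph(z)$ satisfies
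\begin{equation}\label{calc}
\|\ph(z)\|\le c\,\|\ph\|_{C^M}.
\end{equation}
Consider the finite set
$$
\Lambda=\{\eta(z)\ :\ \eta\in\CF,\ \ \eta|_{\Ga_j}=\xi|_{\Ga_j}\}\subset S^1.
$$

\begin{lemma}
If $\ph$ vanishes in a neighbourhood of $\Lambda$, then $\ph(z)W=0$.
\end{lemma}

\prf
Choose $\psi\in C^\infty(S^1)$ with $\psi=1$ on $\Lambda$ and $\psi\ph=0$.
The space $\ph(z)W$ is $\Ga$-stable, because $z$ commutes with $\Ga$ on $W$.
Its annihilator contains $\psi(z)$ and the elements $\ga-\xi(\ga)$ with $\ga\in\Ga_j$.
If the space were non-zero, Theorem \ref{detect} would give $\eta\in\CF$ with $\eta|_{\Ga_j}=\xi|_{\Ga_j}$ and $\psi(\eta(z))=0$.
But $\eta(z)\in\Lambda$, where $\psi=1$.
\qed

The function $q(t)=\prod_{\la\in\Lambda}(t-\la)^{M+1}$ is a $C^M$-limit of functions which vanish near $\Lambda$.
So (\ref{calc}) and the lemma give $q(z)W=0$.
Each factor $z-\la$ is a $\Ga$-endomorphism of $W$.
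Its kernel is $W_{j+1}(\eta)$, where $\eta\in\CF$ agrees with $\xi$ on $\Ga_j$ and $\eta(z)=\la$.
The kernels of the partial products of $q(z)$ therefore form a finite filtration of $W$ whose graded pieces embed into spaces $W_{j+1}(\eta)$.
This proves $(*)$, and the case $j=0$ gives (b).
\qed

If the conditions of the theorem hold, we say that $P$ has the \e{Liouville property} on $Y$.

To describe the solutions we use the following consequence of Theorem 3.2 of \cite{DH}.
Let $\tilde X$ be the universal covering of the compact manifold $X$.
Every function in $C^\infty(\tilde X)$ which is killed by the $(s+1)$-th power of the augmentation ideal of $\pi_1(X)$ is a finite sum $\sum_if_i(x)\int_{x_0}^x\om_i$.
Here $f_i\in C^\infty(X)$, and the $\om_i$ are homotopy invariant iterated integrals of length at most $s$.

\begin{theorem}\label{struct}
Let $P$ have the Liouville property, and pass to an adapted subgroup, again called $\Ga$.
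Let $s$ be the integer part of $k$.
Then
$$
V_k=\bigoplus_{\xi\in\CF}V_s(\xi).
$$
The pull-back to $\tilde X$ of any $u\in V_s(\xi)$ is a finite sum
$$
u(x)=\sum_i\phi_i(x)\int_{x_0}^x\om_i,
$$
where the $\phi_i$ are smooth sections of $E$ over $Y$ with $\ga\phi_i=\xi(\ga)\phi_i$, and the $\om_i$ are homotopy invariant iterated integrals on $X$ of length at most $s$.
\end{theorem}

\prf
By $(*)$, the composition factors of $V_k$ lie in $\CF$.
For characters $\xi\ne\eta$, Lemma \ref{van} gives $\operatorname{Ext}^1_{\Ga}(\xi,\eta)=\H^1(\Ga,\eta\xi^{-1})=0$.
So $V_k$ is the direct sum, over $\xi\in\CF$, of submodules killed by a power of $J_\xi$.
By Lemma \ref{growth}, the summand for $\xi$ is $V_s(\xi)$.

For the second claim we twist so that $\xi=1$.
Choose finitely many smooth sections $e_l$ of $E$ and $e^l$ of $E^*$ over $X$ with $\sum_le_l\otimes e^l=\mathrm{Id}$.
Then $u=\sum_le^l(u)\,e_l$, and the functions $e^l(u)$ are killed by $J^{s+1}$.
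The quoted result applies to them.
\qed

Condition (c) cannot be tested on characters alone.
Let $Y$ be the real Heisenberg group, with left invariant vector fields $X_1,X_2$ and $Z=[X_1,X_2]$.
Let $\Ga$ be the standard lattice, with centre $\exp(\Z Z)$, and put
$$
P=-X_1^2-X_2^2-Z^2+2iZ.
$$
In the Schr\"odinger representation with $Z=i\tau$, this operator has the eigenvalues $(2n+1)|\tau|+\tau^2-2\tau$ for $n\ge0$.
One of them vanishes at $\tau=1$, and the corresponding matrix coefficients form an infinite-dimensional space of bounded solutions.
On the maximal abelian covering only the frequencies $\tau\in2\pi\Z$ occur, so the Fermi set there consists of the trivial character.

Some assumption on the group is also necessary.
The proof of Theorem \ref{main} applies equally to periodic difference operators on graphs.
On a Cayley graph of a polycyclic group all bounded harmonic functions are constant.
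However, those of linear growth form a finite-dimensional space only if the group is virtually nilpotent \cite{MY}.

\section{The dimension formula}

In this section $P$ has the Liouville property, and $\Ga$ is adapted and non-trivial.
Let $\Ga^{(i)}$ be the lower central series and let
$$
\g=\bigoplus_{i\ge1}\g_i,\qquad \g_i=\big(\Ga^{(i)}/\Ga^{(i+1)}\big)\otimes\C,\qquad d_i=\dim\g_i.
$$
Then $\sum_id_i=h$ and $d_1\ge1$.
Write $A_s=\C\Ga/J^{s+1}$ and $\hat A=\varprojlim A_s$.

We use the theorems of Jennings and Quillen \cite{Je,Qu}.
The graded ring $U=\bigoplus_sJ^s/J^{s+1}$ is the enveloping algebra of $\g$, and $\hat A$ is the completed enveloping algebra of the complex Malcev Lie algebra $\n$ of $\Ga$.
In particular, $U$ and $\hat A$ are Noetherian domains, and $U$ has finite global dimension.
The numbers $p_s=\dim A_s$ satisfy
$$
\sum_{s\ge0}p_st^s=\frac1{1-t}\prod_{i\ge 1}(1-t^i)^{-d_i}.
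$$
We put $p_s=0$ for $s<0$.

\begin{theorem}\label{rat}
For each $\xi\in\CF$ there is a polynomial $Q_\xi\in\Z[t]$ with
$$
\sum_{s\ge0}\dim V_s(\xi)\,t^s=Q_\xi(t)\sum_{s\ge0}p_st^s.
$$
In particular, $\dim V_s$ is a quasi-polynomial of degree at most $h$ for large integers $s$.
\end{theorem}

\prf
Assume $\xi=1$ and put $V_{-1}(1)=0$.
The ring $U$ acts on $\bigoplus_sV_s(1)/V_{s-1}(1)$ and lowers degrees.
An element of degree $s$ which is killed by $J^s/J^{s+1}$ is zero.
So the graded dual of this module is generated over $U$ by its finite-dimensional part of degree zero.
It therefore has a finite resolution by finitely generated graded free modules.
Hence its Hilbert series is an integer polynomial times that of $U$.
Division by $1-t$ gives the claim.
\qed

Now let $P$ be elliptic of index zero on $X$.
Fix $\xi\in\CF$ and twist so that $\xi=1$.
Let $r\geq 1$ be the dimension of the kernel of $P$ on $X$.
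We attach to $P$ a matrix $\la\in M_r(\hat A)$.
It is the non-commutative version of the Taylor series of the dispersion relation used in \cite{KP2}.

Choose $\rho\in C_c^\infty(Y)$ with $\sum_\ga\ga\rho=1$, and put
$$
\Theta(y)=\sum_{\ga}\rho(\ga^{-1}y)\,\ga\ \in\ \C\Ga.
$$
Then $\Theta(\ga y)=\ga\Theta(y)$.
As $\Theta(y)\equiv1$ modulo $J$, it is invertible in $\hat A$.
The dual space $A_s^*$ is a right $\hat A$-module by $(\phi b)(a)=\phi(ba)$.
To a section $u$ with $J^{s+1}u=0$ we attach the $A_s^*$-valued section $\tilde u(y)(a)=(au)(y)$.
This is a bijection onto the $A_s^*$-valued sections with $\tilde u(\ga y)=\tilde u(y)\ga^{-1}$.
So $u\mapsto f=\tilde u\Theta$ is a bijection onto $C^\infty(X,E)\otimes A_s^*$.
It transforms $P$ into
$$
\hat Pf=P(f\Theta^{-1})\,\Theta.
$$
By the Leibniz rule, $\hat P-P$ is a sum of differential operators on $X$, each combined with right multiplication by an element of $J$.

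Let $R_+$ be the orthogonal projection onto $\ker P\cong\C^r$, and let $R_-$ be the inclusion of $\ker P^*\cong\C^r$.
The operator
$$
\begin{pmatrix}P&R_-\\ R_+&0\end{pmatrix}:\ C^\infty(X,E)\oplus\C^r\ \longrightarrow\ C^\infty(X,F)\oplus\C^r
$$
is bijective, and the lower right block of its inverse is zero.
Tensor with $A_s^*$ and replace $P$ by $\hat P$.
The new operator is inverted by a finite geometric series.
The lower right block of the inverse is right multiplication of row vectors by a matrix $\la\in M_r(\hat A)$, which is independent of $s$ and vanishes modulo $J$.
As usual for such a Grushin problem, $R_+$ maps $\ker\hat P$ isomorphically onto $\{\phi\in(A_s^*)^r:\phi\la=0\}$.
Dualizing, we obtain
\begin{equation}\label{coker}
\dim V_s(\xi)=\dim\big(A_s^r/\la A_s^r\big).
\end{equation}

\begin{theorem}\label{dim}
Let $P$ be elliptic of index zero, let $\xi\in\CF$, and let $r=\dim V_0(\xi)$.
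\begin{enumerate}[\rm (a)]
\item There is an integer $\mu\ge r$ such that, as $s\to\infty$,
$$
\dim V_s(\xi)\ \sim\ \frac{\mu\,s^{h-1}}{(h-1)!\,\prod_ii^{d_i}}.
$$
\item The matrix $\la$ is non-zero.
Let $\la_\ell\in M_r(J^\ell/J^{\ell+1})$ be its first non-vanishing term.
If $\la_\ell$ is injective on $U^r$, which is automatic for $r=1$, then for all $s\geq 0$,
$$
\dim V_s(\xi)=r\,(p_s-p_{s-\ell}).
$$
\end{enumerate}
\end{theorem}

\prf
We first show that $\la$ is injective on $\hat A^r$.
The characters $\eta:\Ga\to\C^\times$ near $1$ form a complex manifold of dimension $d_1$.
Taylor expansion at $1$ is a homomorphism from $\hat A$ onto the power series ring $\C[[\kappa_1,\dots,\kappa_{d_1}]]$, which is the completed enveloping algebra of $\n/[\n,\n]$.
Let $\bar\la$ be the image of $\la$.

For $\eta$ near $1$, the function $\eta(\Theta)$ has no zeros.
The operators
$$
P_\eta f=\eta(\Theta)\,P\big(f/\eta(\Theta)\big)
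$$
form a holomorphic family of elliptic operators on $X$, and $\ker P_\eta$ is isomorphic to the space of solutions with $\ga u=\eta(\ga)u$.
The above construction, carried out in Sobolev spaces, yields a holomorphic matrix $\la(\eta)$ with Taylor series $\bar\la$.
It is singular exactly when $P_\eta$ has a kernel.
As $\CF$ is finite, there are unitary $\eta$ arbitrarily close to $1$ for which this is not the case.
Hence $\det\bar\la\ne0$.

Choose a basis $x_1,\dots,x_h$ of $\n$ such that each $x_{j+1}$ is central modulo the span of $x_1,\dots,x_j$, and such that the first $h-d_1$ vectors span $[\n,\n]$.
Let $B_j$ be the completed enveloping algebra of $\n/\langle x_1,\dots,x_j\rangle$.
It is a domain in which $x_{j+1}$ is central, and $B_{j+1}=B_j/x_{j+1}B_j$.
Suppose that $\la v=0$ for some non-zero $v\in B_j^r$.
Divide $v$ by the highest possible power of $x_{j+1}$ and reduce modulo $x_{j+1}$.
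This gives a non-zero vector in $B_{j+1}^r$ which is killed by $\la$.
If we could start this process at $B_0=\hat A$, it would contradict $\det\bar\la\ne0$ at $j=h-d_1$.
So $\la$ is injective, and in particular non-zero.

Under the assumption of (b), the kernel of $\la$ on $A_s^r$ consists of the vectors with entries in $J^{s+1-\ell}$.
So the image has dimension $rp_{s-\ell}$, and (b) follows from (\ref{coker}).

For (a), note that the Noetherian domain $\hat A$ has a skew field of fractions, over which the injective matrix $\la$ is invertible.
So there are $\la'\in M_r(\hat A)$ and $0\neq b\in\hat A$ with $\la\la'=b\cdot\mathrm{Id}$.
Let $n$ be the degree of the first non-vanishing term of $b$.
The computation just made, applied to $b$, gives $\dim A_s/bA_s=p_s-p_{s-n}$.
Also, $\la$ kills the vectors with entries in $J^s$.
So (\ref{coker}) yields
\begin{equation}\label{bounds}
r\,(p_s-p_{s-1})\ \le\ \dim V_s(\xi)\ \le\ r\,(p_s-p_{s-n}).
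\end{equation}
The function $\prod_i(1-t^i)^{-d_i}$ has a pole of order $h$ at $t=1$.
Its other poles have smaller order, because $d_1\ge1$.
Therefore
$$
p_s-p_{s-1}\ \sim\ \frac{s^{h-1}}{(h-1)!\,\prod_ii^{d_i}}.
$$
The upper bound in (\ref{bounds}) now forces $Q_\xi(1)=0$.
Write $Q_\xi=(1-t)Q'$ with $Q'\in\Z[t]$, and put $\mu=Q'(1)$.
By Theorem \ref{rat}, the quotient $\dim V_s(\xi)/(p_s-p_{s-1})$ tends to $\mu$.
The lower bound in (\ref{bounds}) gives $\mu\ge r$.
\qed

For $\Ga=\Z^d$ one has $p_s=\binom{d+s}{d}$, and (b) becomes the formula of \cite{KP2}.

\section{Harmonic and holomorphic invariants}

In this section $\Ga$ is torsion-free nilpotent and non-trivial.
Every infinite virtually nilpotent deck group can be brought into this form by a finite covering of $X$.

First let $P=\Delta+B$, where $\Delta=\operatorname{div}\operatorname{grad}$ and $B$ is any real vector field on $X$.
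Let $\nu$ be the invariant probability measure of the diffusion generated by $P$.
For a homomorphism $\chi:\Ga\to\R$ choose a smooth function $v_\chi$ on $Y$ with $v_\chi(\ga y)=v_\chi(y)+\chi(\ga)$.
The \e{drift} of $P$ is the linear form
$$
\delta(\chi)=\int_XPv_\chi\,d\nu.
$$

\begin{theorem}
The operator $P=\Delta+B$ has the Liouville property, and $V_s=V_s(1)$ for all integers $s\geq 0$.
One has
$$
\dim V_s=\begin{cases}p_s-p_{s-1}&\text{if }\delta\ne0,\\ p_s-p_{s-2}&\text{if }\delta=0.\end{cases}
$$
\end{theorem}

The second case corresponds to the results of \cite{Al,MPTY} for random walks.

\medskip
\prf
Let $\pi\in\CF$, with vector-valued solution $\Phi$ as in Section 2.
Then $\|\Phi\|^2$ is a function on $X$, and $P\|\Phi\|^2=2\|d\Phi\|^2\ge0$.
By the maximum principle $d\Phi=0$, so $\pi$ is trivial.
Thus $\CF=\{1\}$ and $r=1$.
Theorems \ref{struct} and \ref{dim} give $\dim V_s=p_s-p_{s-\ell}$ for some $\ell\ge1$.

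By the Fredholm alternative, $v_\chi$ can be chosen to be a solution if and only if $\delta(\chi)=0$.
So $\dim V_1=1+\dim\ker\delta$.
As $p_1=1+d_1$, we have $\ell=1$ if and only if $\delta\ne0$.

Suppose that $\ell\ge3$, and let $v=v_\chi$ be a real solution with $\chi\ne0$.
Then $\dim V_2/V_1=\dim J^2/J^3$, so every linear form on $J^2/J^3$ is of the form $a\mapsto au$ with $u\in V_2$.
Hence there is a real $u\in V_2$ such that $w=v^2-u$ is killed by $J^2$.
The function $Pw=2|dv|^2$ is invariant.
So each $(\ga-1)w$ is an invariant solution, hence constant.
As $\delta=0$, we can subtract a real solution from $w$ to make it invariant.
The maximum principle on $X$ then gives $dv=0$, a contradiction.
\qed

The next application concerns a system for which no maximum principle is available.

\begin{theorem}
Let $Y$ be contractible; for instance, let $X$ be a nilmanifold with an arbitrary Riemannian metric.
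Then the Hodge Laplacian on $q$-forms has the Liouville property.
A harmonic form has growth at most $s$ if and only if it is an invariant of order at most $s+1$.
\end{theorem}

\prf
Let $(\pi,H)$ be irreducible and non-trivial, and let $j$ be maximal such that $\Ga_j$ acts trivially.
By Schur's lemma, $z_{j+1}$ acts by a scalar different from $1$.
So $\H^q(\Ga,H^*)=0$ by Lemma \ref{van}.
As $Y$ is contractible, this is the de Rham cohomology of $X$ with values in the flat bundle with fibre $H^*$.
A harmonic form $\Phi$ with values in this bundle is closed and coclosed, by partial integration over $X$.
So it is exact and coclosed, hence zero.
Thus $\CF\subset\{1\}$, and Theorems \ref{main} and \ref{struct} apply.
\qed

Finally, let $X$ be a compact complex manifold, not necessarily K\"ahler, and let $P=\bar\partial$ act on functions.
Its symbol is injective, and $V$ is the algebra of holomorphic functions of polynomial growth on $Y$.

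\begin{theorem}\label{hol}
The algebra $V$ coincides with the algebra of holomorphic higher order invariants on $Y$.
It is a polynomial ring in at most $h$ variables.
More precisely, there are integers $0\le e_i\le d_i$ and free generators, $e_i$ of them of degree $i$, such that $V_s$ is the space of polynomials of weighted degree at most $s$ in these generators.
\end{theorem}

\prf
For $\pi\in\CF$ the function $\|\Phi\|^2$ on $X$ is plurisubharmonic, hence constant.
Applying $\partial\bar\partial$ shows that $\Phi$ is constant.
So $\CF=\{1\}$, and $V_s=V_s(1)$ by Theorem \ref{struct}.

Let $R=\bigoplus_sV_s/V_{s-1}$ be the associated graded algebra.
The identity
$$
(\ga-1)(uv)=(\ga-1)u\cdot v+u\cdot(\ga-1)v+(\ga-1)u\cdot(\ga-1)v
$$
shows that $\g_i$ acts on $R$ by derivations of degree $-i$.
By the definition of the order, the $\g$-invariants in $R$ are the constants.
Let $x_1,\dots,x_h$ be a homogeneous basis of $\g$, ordered by decreasing degree.
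Let $R^j$ be the joint kernel of $x_1,\dots,x_j$.
This is a graded $\g$-stable subalgebra, on which $x_{j+1}$ commutes with $\g$.
We have $R^0=R$ and $R^h=\C$.

If $x_{j+1}R^j=0$, then $R^j=R^{j+1}$.
Otherwise $x_{j+1}R^j$ is a non-zero graded $\g$-module.
Its elements of lowest degree are invariant, so it contains $1$.
Choose a homogeneous $f\in R^j$ with $x_{j+1}f=1$; it has the same degree as $x_{j+1}$.
Since $x_{j+1}$ is a locally nilpotent derivation, the slice theorem says that $R^j$ is the polynomial ring $R^{j+1}[f]$.
So $R$ is a polynomial ring with homogeneous generators of the asserted degrees.
Any lifts of these generators to $V$ have the required property.
\qed

In the K\"ahler case the generators can be named.
Let $X$ be compact K\"ahler, and let $\Ga$ be the largest torsion-free quotient of $\pi_1(X)$ which is nilpotent of class at most $c$.
Let $G$ be the unipotent group with Lie algebra $\n$.
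We use the following facts from \cite{HZ}.
The Lie algebra $\n$ carries a mixed Hodge structure whose weight filtration is the lower central series and which induces the usual structure on $\g_1=\H_1(X,\C)$.
With $F^0G=\exp F^0\n$, iterated integrals define a $\Ga$-equivariant holomorphic map
$$
\alpha:Y\to G/F^0G,
$$
the \e{higher Albanese map}.

\begin{theorem}
In this situation $V$ consists precisely of the pull-backs under $\alpha$ of the regular functions on $G/F^0G$.
One has $e_i=d_i-\dim F^0\g_i$.
\end{theorem}

\prf
Let $N_s$ be the coefficient of $t^s$ in
$$
(1-t)^{-1}\prod_i(1-t^i)^{\dim F^0\g_i-d_i}.
$$
By the Poincar\'e--Birkhoff--Witt theorem, the regular functions on $G/F^0G$ which are killed by $J^{s+1}$ form a space of dimension $N_s$.
Every regular function lies in one of these spaces.
The pull-back is injective, as $\Ga$ is Zariski dense in $G$.
It remains to show that $\dim V_s\le N_s$.

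For $v\in V_1$, the differential $dv$ is a holomorphic $1$-form on $X$.
So the linear form $\ga\mapsto(\ga-1)v$ on $\g_1$ vanishes on $F^0\g_1$.
Apply this to $v=au$ with $u\in V_s$ and $a\in J^{s-1}$.
It follows that $V_s/V_{s-1}$ embeds into the dual of the part of degree $s$ of $U/(F^0\g_1)U$.
The Lie algebra $\g$ is generated by elements of the types $(-1,0)$ and $(0,-1)$, so $F^0\g$ is generated by $F^0\g_1$.
Hence $(F^0\g_1)U=(F^0\g)U$, and the Poincar\'e--Birkhoff--Witt theorem gives $\dim V_s\le N_s$.
\qed

\end{document}
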